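\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\simp}{\operatorname{Simp}}
\newcommand{\chain}{\operatorname{Chain}}
\newcommand{\germ}{\operatorname{Germ}}
\newcommand{\sew}{\operatorname{sew}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
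\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The sewing lemma for rough differential forms]{A short proof of the sewing lemma for rough differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sewing lemma of Stepanov and Trevisan turns an almost closed function of segments or triangles into an integral. We give a short, self-contained proof of it, for the same Dini gauges and with the same estimate. The combinatorial core of the original argument is replaced by one observation: in a $k$-plane, the boundary of a $(k+1)$-chain of small simplices can be filled with a number of small simplices proportional to the size of that boundary. The proof is the same in all dimensions, so it also removes the restriction $k\le 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
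\tableofcontents

\section{Introduction}

To define the integral of $f\,\mathrm{d}g^1\wedge\ldots\wedge\mathrm{d}g^k$ when the functions are merely H\"older continuous, one starts from an approximate value $\omega(S)$ of the integral over each $k$-simplex $S$. Such a function $\omega$ is called a \emph{germ}. Its failure to be additive is measured by the coboundary $\delta\omega$, the alternating sum of $\omega$ over the faces of a $(k+1)$-simplex. A \emph{sewing lemma} asserts that if $\delta\omega$ is small enough at small scales, then the Riemann sums of $\omega$ converge to an additive germ close to $\omega$. Convergence along a fixed sequence of subdivisions is easy. The difficulty is to show that the limit is additive with respect to all other decompositions too.

\subsection*{Known proofs}

\subsubsection*{Segments}
For $k=1$ the lemma, which abstracts the construction of Young's integral~\cite{young}, is due to Gubinelli~\cite{gubinelli} and to Feyel and de La Pradelle~\cite{feyel}.

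\subsubsection*{Triangles}
Stepanov and Trevisan~\cite[Theorem~3.19]{ST} proved it for $k\in\{1,2\}$ under a Dini condition on $\delta\omega$, and used it to recover the two-dimensional integral of Z\"ust~\cite{zust}. They show in turn that the dyadic limit is alternating, invariant under flipping the diagonal of a parallelogram, and invariant under cutting an edge into $n$ equal parts. The last step rests on a long induction showing that cuts and dyadic subdivision commute up to flips. They then pass from rational to real cuts by continuity, and finish with a case analysis of four coplanar points. A variant for alternating germs with power bounds is given by Alberti, Stepanov and Trevisan~\cite{AST}.

\subsubsection*{Higher dimensions}
The closest result for general $k$ is the simplicial sewing lemma of Chandra and Singh~\cite[Proposition~2.10]{CS}, whose proof uses the edgewise subdivision of~\cite{EG}. Its hypothesis is different: it is a power bound on the additivity defect over \emph{all} subdivisions of a simplex, rather than a Dini bound on $\delta\omega$. For a version on dyadic cubes see Bouafia~\cite[Lemma~3.14]{bouafia}. We know of no proof of the theorem of~\cite{ST} in its stated generality other than the original one.

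\subsection*{Towards a shorter proof: filling instead of cutting}

\subsubsection*{The counting problem}
Let $\sd$ be a subdivision operator that commutes with the boundary and splits an $m$-simplex into $2^m$ pieces, and let $\omega^n(S):=\ang{\sd^nS,\omega}$. Additivity of $\lim_n\omega^n$ amounts to
\[
\delta\omega^n(T)=\ang{\sd^nT,\delta\omega}\to0
\]
for each $(k+1)$-simplex $T$ lying in a $k$-plane. This sum has $2^{(k+1)n}$ terms, each $o(2^{-kn})$, so there are too many terms by a factor $2^n$. However, the sum depends only on the boundary of $\sd^nT$, which has $O(2^{kn})$ simplices.

\subsubsection*{The filling}
We show that the same boundary can be filled with $O(2^{kn})$ simplices of comparable size (Lemma~\ref{lem:fill}), and this settles the matter. The reason is that the points of a $k$-plane can be rounded so that every small set is sent to at most $k+1$ points. Rounding followed by antisymmetrization then kills every small $(k+1)$-simplex, and a homotopy between this operation and the identity provides the filling. No cuts, flips, rational approximation or case distinctions are needed.

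\subsubsection*{Higher dimensional forms}
The restriction $k\le2$ in~\cite{ST} comes from the use of self-similar subdivisions. For Dini gauges it is enough that finitely many shapes occur, and this can be arranged in every dimension.

\subsubsection*{Origin of the tools}
The framework is that of~\cite{ST}. So are the outlines of our arguments for convergence, uniqueness, continuity and the Stokes--Cartan formula. The cone homotopy is the usual acyclic carrier construction, as in the proof of~\cite[Proposition~2.21]{hatcher}. The operator $\sd$ is a chain-level form of the edgewise subdivision in Segal~\cite{segal}, closely related to Maubach's bisection~\cite{maubach}. Subdivisions with finitely many shapes go back to Freudenthal~\cite{freudenthal}. The rounding uses the standard cover that bounds the Nagata dimension of $\R^k$ (see~\cite{LS} for this notion). Filling a cycle by pushing it into a complex of controlled dimension is an idea of Federer and Fleming~\cite{FF}, combined with Nagata dimension in~\cite{BWY}. Our contribution is the use of such a filling to prove additivity. Everything we need is proved below, except Dini's theorem on monotone sequences of continuous functions.

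\subsection*{Structure of the paper}
Section~\ref{sec:germs} fixes the language and Section~\ref{sec:sewable} contains the statements, the main one being Theorem~\ref{thm:existence}. Appendix~\ref{app:chains} proves four lemmas on chains, and Appendix~\ref{app:proofs} deduces the theorems from them.

\section{Chains, germs and gauges}\label{sec:germs}

Throughout, $D\subseteq\R^d$ is an arbitrary set and $k\ge1$ is an integer.

\subsection{Chains}

\begin{definition}[simplices and chains]
An \emph{$m$-simplex} in $D$ is an ordered list $S=[p_0\ldots p_m]$ of points, not necessarily distinct, with $\conv S\subseteq D$. It is \emph{degenerate} if the points are affinely dependent. The $m$-simplices form a set $\simp^m(D)\subseteq D^{m+1}$, and $\chain^m(D)$ is the real vector space with this set as a basis. In degree $-1$ the only simplex is the empty list $[\,]$.
\end{definition}

The \emph{simplices of} a chain $C$ are those with nonzero coefficient, and $\norm{C}$ is the sum of the absolute values of the coefficients. Maps on simplices are extended linearly to chains.

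\subsubsection*{Boundary and cones}
Let $\partial_iS$ be $S$ with $p_i$ deleted, and put $\partial S:=\sum_i(-1)^i\partial_iS$. In particular $\partial[p]=[\,]$ and $\partial[\,]=0$. With $q*[p_0\ldots p_m]:=[qp_0\ldots p_m]$ we have
\begin{equation}\label{eq:cone}
\partial\partial=0,\qquad \partial(q*C)=C-q*\partial C.
\end{equation}
A \emph{chain map} is a degree-preserving linear map $f$ with $\partial f=f\partial$ and $f[\,]=[\,]$. For example, any map $\pi$ from a convex set to itself gives the chain map $\pi_\natural[p_0\ldots p_m]:=[\pi(p_0)\ldots\pi(p_m)]$.

\subsubsection*{Subdivision}
Put $q_S:=(p_0+p_m)/2$. We let $\sd$ be the identity in degrees $-1$ and $0$, and for $m\ge1$ we define recursively (Figure~\ref{fig:tools})
\begin{equation}\label{eq:sd}
\sd S:=q_S*\sd\big(\partial_0S+(-1)^m\partial_mS\big).
\end{equation}

\subsubsection*{Barycentric maps}
For $0<\lambda\le1$, let $\lambda_\natural S$ be the image of $S$ under the homothety of ratio $\lambda$ centred at $p_0$. A map $\rho$ from $m$-simplices to $m'$-simplices is \emph{barycentric} if each vertex of $\rho S$ is a convex combination of the vertices of $S$, with coefficients independent of $S$. Such a map is continuous, commutes with affine maps, and satisfies $\conv\rho S\subseteq\conv S$. In particular, $\rho(\lambda_\natural S)$ is a translate of $\lambda_\natural\rho S$. Compositions of barycentric maps are barycentric.

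\subsection{Germs and gauges}

An \emph{$m$-germ} is a function $\omega\colon\simp^m(D)\to\R$. We write $\omega\in\germ^m(D)$, denote its linear extension by $\ang{C,\omega}$, and set $\delta\omega(T):=\ang{\partial T,\omega}$. The \emph{Riemann sums} of $\omega$ are the germs
\[
\omega^n(S):=\ang{\sd^nS,\omega},\qquad n\ge0.
\]
A \emph{gauge} is a nonnegative germ. It is \emph{uniform} if it takes equal values on any two simplices in $D$ that correspond, vertex by vertex, under an isometry of $\R^d$. Given a gauge $v$, we let $[\omega]_v\in[0,\infty]$ be the least $M$ such that $\abs{\omega}\le Mv$, with $[\omega]_v=\infty$ if there is no finite such $M$.

\begin{definition}[Dini gauges]
A uniform gauge $u$ is \emph{$k$-Dini} if, for every $S$, $2^{kn}u\big((2^{-n})_\natural S\big)\to0$ as $n\to\infty$. It is \emph{strong $k$-Dini} if, for every $S$,
\[
\tilde u(S):=\sum_{j\ge0}2^{kj}u\big((2^{-j})_\natural S\big)<\infty.
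\]
\end{definition}

In the latter case $u\le\tilde u$, and
\begin{equation}\label{eq:tail}
2^{kn}\tilde u\big((2^{-n})_\natural S\big)=\sum_{j\ge n}2^{kj}u\big((2^{-j})_\natural S\big)\ \downarrow\ 0,
\end{equation}
so $\tilde u$ is $k$-Dini. Both Dini properties, as well as continuity, are preserved by finite positive combinations and by composition with a barycentric map $\rho$. Moreover $\widetilde{u\circ\rho}=\tilde u\circ\rho$.

\section{The sewing map}\label{sec:sewable}

The following notions are those of~\cite{ST}. The proofs of the theorems in this section are in Appendix~\ref{app:proofs}.

\begin{definition}[regular and sewable germs]
A $k$-germ $\omega$ is
\begin{enumerate}[(i)]
\item \emph{nonatomic} if it vanishes on degenerate $k$-simplices;
\item \emph{closed on $k$-planes} if $\delta\omega(T)=0$ for every $T\in\simp^{k+1}(D)$ lying in a $k$-plane;
\item \emph{regular} if it has both properties;
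\item \emph{$v$-sewable}, for a $k$-Dini gauge $v\in\germ^k(D)$, if $[\omega-\eta]_v<\infty$ for some regular $k$-germ $\eta$, and \emph{sewable} if this holds for some such $v$.
\end{enumerate}
\end{definition}

\begin{theorem}[uniqueness]\label{thm:unique}
If $\omega$ and $\eta$ are as in \textup{(iv)}, then $\omega^n\to\eta$ pointwise. In particular, $\eta$ is determined by $\omega$.
\end{theorem}

We may therefore write $\sew\omega:=\eta$, and this is the same germ as in~\cite{ST} although the subdivision is different. On $0$-germs, $\sew$ is the identity.

\begin{theorem}[Stokes--Cartan formula]\label{thm:stokes}
If $\omega\in\germ^{k-1}(D)$ and $\delta\omega$ are both sewable, then $\delta\sew\omega=\sew\delta\omega$.
\end{theorem}

We come to the main result. For $k\in\{1,2\}$ it is~\cite[Theorem~3.19]{ST}.

\begin{theorem}[sewing lemma]\label{thm:existence}
Let $k\ge1$, and let $u\in\germ^{k+1}(D)$ be a continuous strong $k$-Dini gauge with $\tilde u$ continuous. There is a continuous $k$-Dini gauge $v\in\germ^k(D)$ with the following property. Every nonatomic $\omega\in\germ^k(D)$ with $[\delta\omega]_u<\infty$ is $v$-sewable, and
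\[
[\omega-\sew\omega]_v\le[\delta\omega]_u.
\]
If $\omega$ is continuous, so is $\sew\omega$.
\end{theorem}

\begin{remark}[explicit gauges]
The proof gives for $v$ a finite positive combination of gauges $\tilde u\circ\rho$, where the coefficients and the barycentric maps $\rho$ depend only on $k$. Hence $u=\diam^\gamma$ with $\gamma>k$ gives $v\le c(k,\gamma)\diam^\gamma$. Similarly, let $k\ge2$ and let $\vol_2(S)$ be the largest area spanned by three vertices of $S$. Neither $\diam$ nor $\vol_2$ increases under barycentric maps. So $u=\diam^{\gamma_1}\vol_2^{\gamma_2}$, with $\gamma_1,\gamma_2\ge0$ and $\gamma_1+2\gamma_2>k$, gives $v\le c(k,\gamma_1,\gamma_2)\diam^{\gamma_1}\vol_2^{\gamma_2}$. These are the bounds used in~\cite{ST} for the integrals of Young and Z\"ust.
\end{remark}

\begin{remark}
The bound on $\delta\omega$ is used only on simplices lying in $k$-planes. Unlike in~\cite{ST}, continuity of $\omega$ plays no role in the regularity of $\sew\omega$.
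\end{remark}

\begin{theorem}[stability]\label{thm:stability}
Let $v\in\germ^k(D)$ be a $k$-Dini gauge. Let $\omega_j$ be sewable $k$-germs converging pointwise to $\omega$, with $M:=\sup_j[\omega_j-\sew\omega_j]_v<\infty$. Then $\omega$ is $v$-sewable and $\sew\omega_j\to\sew\omega$ pointwise.
\end{theorem}

\appendix

\section{Subdivisions and fillings}\label{app:chains}

\subsubsection*{The cone homotopy}
We shall apply the next lemma twice, first to $\sd$ and then to a rounding map.

\begin{lemma}\label{lem:homotopy}
Let $f$ be a chain map on the chains in a convex set. Define $h[\,]:=0$ and, recursively,
\begin{equation}\label{eq:h}
hS:=p_0*(S-fS-h\partial S),\qquad S=[p_0\ldots p_m].
\end{equation}
Then $\Id-f=\partial h+h\partial$.
\end{lemma}

\begin{proof}
Both sides vanish in degree $-1$. If the identity holds in degree $m-1$, then $C:=S-fS-h\partial S$ satisfies $\partial C=(\Id-f-\partial h)\partial S=h\partial\partial S=0$. By~\eqref{eq:cone}, $\partial hS=\partial(p_0*C)=C$, which is the identity in degree $m$.
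\end{proof}

\subsubsection*{Edgewise subdivision}
The \emph{edges} of $S=[p_0\ldots p_m]$ are the vectors $e_i:=p_i-p_{i-1}$, $i=1,\ldots,m$. The list of edges determines $S$ up to translation.

\begin{lemma}\label{lem:sd}
The operator $\sd$ is a chain map. In degree $m\ge0$ it is a signed sum of $2^m$ barycentric maps $\tau$. For each of them, the edges of $\tau S$ are obtained from $e_1/2,\ldots,e_m/2$ by a signed permutation independent of $S$, called the \emph{type} of $\tau$. One of the types is the identity.
\end{lemma}

\begin{proof}
In degree $m\ge1$ write $\partial=E+I$, where $E:=\partial_0+(-1)^m\partial_m$ and $I:=\sum_{0<i<m}(-1)^i\partial_i$. Thus $\sd S=q_S*\sd ES$. The identity $\partial\sd=\sd\partial$ is immediate for $m\le1$, so let $m\ge2$. Deleting two inner vertices in the two possible orders gives opposite signs, so $IIS=0$, and hence $\partial ES=-\partial IS=-EIS$. By~\eqref{eq:cone} and induction,
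\[
\partial\sd S=\sd ES-q_S*\sd\partial ES=\sd ES+q_S*\sd EIS=\sd ES+\sd IS.
\]
The last equality holds because every simplex $F$ of $IS$ has $q_F=q_S$. So $\sd$ is a chain map.

The other claims follow from~\eqref{eq:sd} by induction on $m$. Indeed, each piece of $\sd S$ is the cone from $q_S$ over a piece of $\sd F$, with $F=\partial_0S$ or $F=\partial_mS$, and the latter piece has first vertex $q_F$. The new edge $q_F-q_S$ is $e_1/2$ in the first case and $-e_m/2$ in the second. The edges of $F$ are $e_2,\ldots,e_m$ and $e_1,\ldots,e_{m-1}$ respectively. Choosing $\partial_0$ at every stage gives the identity type.
\end{proof}

Iterating, we get $\sd^nS=\sum_{\tau\in\cT_n}\pm\tau S$, where $\cT_n$ is the list of the $2^{mn}$ compositions of $n$ of these maps. For $\tau\in\cT_n$, the edges of $\tau S$ are a signed permutation of $2^{-n}e_1,\ldots,2^{-n}e_m$, which we again call the type of $\tau$. Therefore
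\begin{equation}\label{eq:size}
\norm{\sd^nS}\le2^{mn},\qquad\diam\tau S\le m2^{-n}\diam S.
\end{equation}
For a gauge $w$, put $\Sigma_nw:=\sum_{\tau\in\cT_n}w\circ\tau$. Then $\abs{\omega}\le w$ implies $\abs{\omega^n}\le\Sigma_nw$.

\begin{lemma}[finitely many shapes]\label{lem:shapes}
There is an integer $a=a(k)$ such that, for every uniform gauge $w\in\germ^k(D)$, every $S\in\simp^k(D)$ and every $n\ge0$,
\[
\Sigma_{a+n}w(S)\le2^{k(a+n)}\,\Sigma_aw\big((2^{-n})_\natural S\big).
\]
\end{lemma}

\begin{proof}
Since the identity is a type in $\cT_1$, the set of types in $\cT_n$ increases with $n$. There are finitely many signed permutations, so this set is constant from some index $a$ on. Each of the $2^{k(a+n)}$ simplices $\tau S$, $\tau\in\cT_{a+n}$, is then a translate of $\tau'\big((2^{-n})_\natural S\big)$ for some $\tau'\in\cT_a$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2]
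\draw[thick] (0,0) -- (1,0) -- (1,1) -- cycle;
\draw[thick] (0.5,0) -- (0.5,0.5) -- (1,0.5);
\draw[thick] (0.5,0.5) -- (1,0);
\draw (0,0) node[left]{$p_0$} (1,0) node[right]{$p_1$} (1,1) node[right]{$p_2$} (0.5,0.5) node[above left]{$q_S$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.48]
\clip (0,0) rectangle (7,7);
\foreach \s/\g in {2/55,1/22,0/0}{
 \foreach \x in {-1,0,1,2}{
  \foreach \y in {-1,0,1,2}{
   \draw[fill=black!\g] ({\s+1+3*\x},{\s+1+3*\y}) rectangle ++(2,2);}}}
\end{tikzpicture}
\caption{Left: the pieces of $\sd[p_0p_1p_2]$. Right: the cubes of Lemma~\ref{lem:fill} for $k=2$, with lower colours drawn on top.}\label{fig:tools}
\end{figure}

\subsubsection*{Filling}
The \emph{antisymmetrization} of a simplex is
\[
\Alt[p_0\ldots p_m]:=\frac1{(m+1)!}\sum_\sigma\sgn(\sigma)\,[p_{\sigma(0)}\ldots p_{\sigma(m)}],
\]
with $\sigma$ running over all permutations. It vanishes if two vertices coincide, and it is a chain map. Indeed, each ordering of the vertices of $\partial_iS$ arises $m+1$ times in $\partial\Alt S$, once for each position of the deleted vertex $p_i$, and always with $(-1)^i$ times its own sign.

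\begin{lemma}[linear filling]\label{lem:fill}
There is $c=c(k)$ with the following property. Let $K$ be a convex subset of a $k$-plane, let $r>0$, and let all simplices of $W\in\chain^{k+1}(K)$ have diameter at most $r$. Then there is $V\in\chain^{k+1}(K)$, whose simplices have diameter at most $cr$, such that
\[
\partial V=\partial W\qquad\text{and}\qquad\norm{V}\le c\norm{\partial W}.
\]
\end{lemma}

\begin{proof}
Identify the plane isometrically with $\R^k$. Colour each interval $[jr,(j+1)r)$, $j\in\mathbb{Z}$, with the residue of $j$ modulo $k+1$. The points of $\R^k$ with no coordinate of colour $i$ form a union of half-open cubes of side $kr$, which we call the \emph{cubes of colour $i$} (Figure~\ref{fig:tools}). Points in distinct cubes of the same colour are more than $r$ apart. A point has $k$ coordinates and there are $k+1$ colours, so every point lies in some cube.

Choose a point of $K$ in each cube that meets $K$. For $x\in K$, let $\pi(x)$ be the point chosen in the cube of lowest colour containing $x$. Then $\abs{\pi(x)-x}\le k^{3/2}r$. A set of diameter at most $r$ meets at most one cube of each colour, so $\pi$ takes at most $k+1$ values on it. Each simplex of $W$ has $k+2$ vertices, and $\pi$ must identify two of them. Hence the chain map $f:=\Alt\circ\pi_\natural$ satisfies $fW=0$.

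Lemma~\ref{lem:homotopy} now gives $W=\partial hW+h\partial W$, so $V:=h\partial W$ satisfies $\partial V=\partial W$. By induction in~\eqref{eq:h}, the simplices of $h[p_0\ldots p_m]$ have their vertices among the points $p_i$ and $\pi(p_i)$, and $\norm{h[p_0\ldots p_m]}\le c_m$, where $c_{-1}:=0$ and $c_m:=2+(m+1)c_{m-1}$. Thus $\norm{V}\le c_k\norm{\partial W}$, and the simplices of $V$ have diameter at most $(1+2k^{3/2})r$.
\end{proof}

\section{Proofs of the theorems}\label{app:proofs}

From now on, $h$ is the homotopy of Lemma~\ref{lem:homotopy} for $f=\sd$ on $\R^d$. By induction in~\eqref{eq:h}, in each degree $h$ is a fixed linear combination of barycentric maps. In degree $k$ we write $hS=\sum_ib_i\,\rho_iS$. Each simplex of $h\partial S$ is a $k$-simplex in the convex hull of a $(k-1)$-face of $S$, and so it is degenerate. Since $S-\sd S=\partial hS+h\partial S$, every nonatomic $k$-germ $\omega$ satisfies
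\begin{equation}\label{eq:onestep}
\omega(S)-\omega^1(S)=\ang{hS,\delta\omega}=\sum_ib_i\,\delta\omega(\rho_iS).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:unique}}

The simplices $\rho_iS$ lie in $\conv S$, hence in a $k$-plane. As $\eta$ is regular, \eqref{eq:onestep} gives $\eta^1=\eta$, and so $\eta^n=\eta$ for all $n$. By Lemma~\ref{lem:shapes} applied to $v$,
\begin{equation}\label{eq:rate}
\abs{\omega^{a+n}(S)-\eta(S)}\le[\omega-\eta]_v\,2^{k(a+n)}\,\Sigma_av\big((2^{-n})_\natural S\big).
\end{equation}
The right-hand side tends to $0$ because $\Sigma_av$ is $k$-Dini. \qed

\subsection{Proof of Theorem~\ref{thm:stokes}}

Since $\sd$ is a chain map, $\delta(\omega^n)=(\delta\omega)^n$. Let $n\to\infty$ and use Theorem~\ref{thm:unique}. \qed

\subsection{Proof of Theorem~\ref{thm:stability}}

Fix $S$. By~\eqref{eq:rate}, $\omega_j^n(S)\to\sew\omega_j(S)$ as $n\to\infty$, uniformly in $j$. For fixed $n$, $\omega_j^n(S)$ converges as $j\to\infty$. Hence $(\sew\omega_j(S))_j$ is a Cauchy sequence. Its limit $\eta(S)$ defines a regular germ with $\abs{\omega-\eta}\le Mv$. \qed

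\subsection{Proof of Theorem~\ref{thm:existence}}

With $a$ as in Lemma~\ref{lem:shapes}, put
\[
w:=\sum_i\abs{b_i}\,u\circ\rho_i,\qquad v:=2^{ka}\sum_{j=0}^a\Sigma_j\tilde w.
\]
The gauge $v$ is a finite positive combination of gauges $\tilde u\circ\rho$ with $\rho$ barycentric, so it is continuous and $k$-Dini. Let $\omega$ be nonatomic with $M:=[\delta\omega]_u<\infty$.

\smallskip
\emph{Step 1: the Riemann sums converge.}
By~\eqref{eq:onestep} we have $\abs{\omega^1-\omega}\le Mw$, and hence $\abs{\omega^{n+1}-\omega^n}\le M\,\Sigma_nw$. Lemma~\ref{lem:shapes} and~\eqref{eq:tail} give
\[
\sum_{j\ge n}\Sigma_{a+j}w(S)\le2^{k(a+n)}\,\Sigma_a\tilde w\big((2^{-n})_\natural S\big).
\]
Taking $n=0$ and using $w\le\tilde w$, we get $\sum_{j\ge0}\Sigma_jw\le v$. So $\eta:=\lim_n\omega^n$ exists pointwise, and
\begin{equation}\label{eq:errors}
\abs{\omega-\eta}\le Mv,\qquad\abs{\omega^{a+n}(S)-\eta(S)}\le M2^{kn}v\big((2^{-n})_\natural S\big).
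\end{equation}
The pieces of a degenerate simplex are degenerate, so $\eta$ is nonatomic. If $\omega$ is continuous, so is each $\omega^n$. Then~\eqref{eq:errors} and the continuity of $v$ give, for every $n$,
\[
\limsup_{S'\to S}\abs{\eta(S')-\eta(S)}\le2M2^{kn}v\big((2^{-n})_\natural S\big).
\]
Letting $n\to\infty$ shows that $\eta$ is continuous.

\smallskip
\emph{Step 2: $u$ is uniformly small on small simplices.}
Let $K\subseteq D$ be nonempty, compact and convex, and let $L>0$. We claim that
\[
\varepsilon_n:=2^{kn}\sup\big\{u(R):R\in\simp^{k+1}(K),\ \diam R\le L2^{-n}\big\}\to0.
\]
For some integer $\ell\ge0$, the set $K$ contains a closed ball of its affine hull of radius $L2^{-\ell}$. Let $n\ge\ell$ and let $R$ be as above. Dilating $R$ by $2^{n-\ell}$ and moving its first vertex to the centre of this ball gives a simplex $R'$ in $K$. Then $R$ is a translate of $(2^{\ell-n})_\natural R'$, and so
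\[
\varepsilon_n\le2^{k\ell}\sup_{R'\in K^{k+2}}2^{k(n-\ell)}\,\tilde u\big((2^{\ell-n})_\natural R'\big).
\]
The functions under the supremum are continuous on the compact set $K^{k+2}$, and they decrease to $0$ by~\eqref{eq:tail}. By Dini's theorem they converge uniformly, which proves the claim.

\smallskip
\emph{Step 3: $\eta$ is closed on $k$-planes.}
Let $T\in\simp^{k+1}(D)$ lie in a $k$-plane, and put $K:=\conv T$ and $W_n:=\sd^nT$. Fix $L_0>(k+1)\diam T$. By~\eqref{eq:size}, the simplices of $W_n$ have diameter at most $L_02^{-n}$, and $\partial W_n=\sd^n\partial T$ satisfies $\norm{\partial W_n}\le(k+2)2^{kn}$. Let $V_n$ be the filling given by Lemma~\ref{lem:fill} with $r=L_02^{-n}$. By Step~2 with $L=cL_0$,
\[
\abs{\ang{\partial T,\omega^n}}=\abs{\ang{\partial W_n,\omega}}=\abs{\ang{V_n,\delta\omega}}\le M\norm{V_n}2^{-kn}\varepsilon_n\le Mc(k+2)\,\varepsilon_n\to0.
\]
Hence $\delta\eta(T)=0$, and $\eta$ is regular. By~\eqref{eq:errors}, $\omega$ is $v$-sewable with $\sew\omega=\eta$ and $[\omega-\sew\omega]_v\le[\delta\omega]_u$. \qed

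\begin{thebibliography}{99}

\bibitem{AST} G.~Alberti, E.~Stepanov and D.~Trevisan, \emph{Integration of nonsmooth $2$-forms: from Young to It\^o and Stratonovich}, J. Funct. Anal. 286 (2024); arXiv:1912.08796.

\bibitem{BWY} G.~Basso, S.~Wenger and R.~Young, \emph{Undistorted fillings in subsets of metric spaces}, Adv. Math. 423 (2023).

\bibitem{bouafia} P.~Bouafia, \emph{Non-absolute integration and application to Young geometric integration}, arXiv:2602.09151.

\bibitem{CS} A.~Chandra and H.~Singh, \emph{Rough geometric integration}, arXiv:2405.16615.

\bibitem{EG} H.~Edelsbrunner and D.~R.~Grayson, \emph{Edgewise subdivision of a simplex}, Discrete Comput. Geom. 24 (2000), 707--719.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{feyel} D.~Feyel and A.~de La Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. 11 (2006), 860--892.

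\bibitem{freudenthal} H.~Freudenthal, \emph{Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann. of Math. 43 (1942), 580--582.

\bibitem{gubinelli} M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004), 86--140.

\bibitem{hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem{maubach} J.~M.~Maubach, \emph{Local bisection refinement for $N$-simplicial grids generated by reflection}, SIAM J. Sci. Comput. 16 (1995), 210--227.

\bibitem{segal} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

\bibitem{ST} E.~Stepanov and D.~Trevisan, \emph{Towards geometric integration of rough differential forms}, J. Geom. Anal. 31 (2021), 2766--2828. Numbering refers to arXiv:2001.06446.

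\bibitem{young} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{zust} R.~Z\"ust, \emph{Integration of H\"older forms and currents in snowflake spaces}, Calc. Var. Partial Differential Equations 40 (2011), 99--124.

\end{thebibliography}

\end{document}
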